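\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The spectrum of the difference of two random mixed states: an elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mej\'ia, Zapata and Botero on the almost sure asymptotic eigenvalue density (AED) of the difference of two independent random reduced density matrices, for every ratio of dimensions. A rank-one resolvent identity leads to a cubic equation, and the density is, up to a constant, the largest imaginary part among its roots. Neither free probability nor a choice of branches is needed. On the imaginary axis the same cubic turns the absolute moments of the AED into Euler's hypergeometric integral, so that Carlson's theorem is not needed either. We also obtain the exact joint density of the diagonal elements from a single change of variables, and recover the asymptotic trace distance.
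\end{abstract}

\section{Introduction}

A uniformly sampled unit vector in $\mathbb{C}^M\otimes\mathbb{C}^N$ is typically highly entangled \cite{page}. When $N,M\to\infty$ with $N/M\to c$, the rescaled spectrum of its reduced density matrix on $\mathbb{C}^N$ follows the Mar\v{c}enko--Pastur law \cite{mp}. To decide how well two independent reduced states $\rho_1,\rho_2$ can be told apart, one needs instead the spectrum of
\[
Z=\rho_1-\rho_2 .
\]

Mej\'ia, Zapata and Botero \cite{mzb} determined the asymptotic eigenvalue density (AED) of $Z$ for all $c$, together with its absolute moments and an exact formula in finite dimensions. The density was also found by Pucha{\l}a, Pawela and \.Zyczkowski \cite{ppz}. For $c=1$ it had appeared earlier as the law of a free commutator \cite{ns}, and variants with unequal dimensions or weights are treated in \cite{nppz,kc}. The derivations in \cite{mzb,ppz,nppz} combine the Mar\v{c}enko--Pastur theorem, asymptotic freeness and the $\mathcal{R}$ transform to reach a cubic equation for the Cauchy transform. The correct root must then be identified. This is done in \cite{mzb} by following branches of an inverse sine, and in \cite{kc} with the help of computer algebra; see also \cite{hp} for a root-by-root analysis in a related commutator model. The absolute moments are obtained by continuing a formula for the even moments. In \cite{mzb} this uses Lagrange inversion, Carlson's theorem and large-parameter asymptotics of ${}_2F_1$, and in \cite{mm} it uses the replica trick.

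The purpose of this paper is to prove the theorems of \cite{mzb} without that machinery. The cubic is derived directly, from one moment estimate for sums of independent variables. It has only one root in the lower half-plane, and we use this fact twice: it proves convergence, and it identifies the density as the largest imaginary part among the roots. Since that quantity is continuous in the coefficients, there is no branch to follow. Finally, the cubic has an explicit inverse on the imaginary axis, and integrating a power of this inverse gives the moments.

Several of the ingredients are borrowed. The removal of one rank-one term, the sixth-moment estimate and uniqueness in a half-plane belong to the resolvent method of Silverstein and Bai \cite{sb}. Their general theorem, which we do not invoke, covers the Gaussian matrix $W$ used below. Boundary values in that setting were studied in \cite{sc}, and Yaskov \cite{yaskov} gave a short version of the method for positive weights. The integral representation of fractional moments is due to Haagerup and M\"oller \cite[Section 4]{hm}, who state it in terms of the $S$-transform; we rederive the case we need. Laplace transforms are a familiar way to remove a trace constraint (see, e.g., \cite{lak}). Our contribution is to cut these ideas down to a complete elementary proof for $Z$. For the three theorems we take for granted only textbook facts, such as the Borel--Cantelli lemma, Helly's selection theorem, Stieltjes inversion and Euler's integrals.

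Section \ref{sec:results} states the results. The central one is Theorem \ref{thm:aed}, on the AED, and its entire proof is Section \ref{sec:aed}. Section \ref{sec:exact}, which can be read independently, treats finite dimensions. Section \ref{sec:moments} computes the moments and the trace distance.

\section{Main Results}\label{sec:results}

Throughout, $\rho_1$ and $\rho_2$ are the partial traces over $\mathbb{C}^M$ of two independent uniform unit vectors in $\mathbb{C}^M\otimes\mathbb{C}^N$, and $Z=\rho_1-\rho_2$ has eigenvalues $\lambda_1,\dots,\lambda_N$.

\subsection{The exact density of the diagonal}

For a unitarily invariant ensemble with a density, the derivative principle \cite{cdkw} expresses the joint law of the eigenvalues through that of the diagonal elements. The exact result of \cite{mzb} is a formula for the latter. Let $S\subset\mathbb{R}^N$ be the probability simplex, let $I_{S-S}$ be the indicator function of its difference set, and let $L_n^a(t)=\sum_{k=0}^n\binom{n+a}{n-k}(-t)^k/k!$ be the associated Laguerre polynomials.

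\begin{thm}[{\cite[Theorem 2]{mzb}}]\label{thm:exact}
For all $N\ge2$ and $M\ge1$, the diagonal $\vec z=(Z_{11},\dots,Z_{NN})$ has density
\[
\begin{split}
\Psi_Z(\vec z)={}&\delta\Big(\sum_i z_i\Big)I_{S-S}(\vec z)\,\Gamma(MN)^2\,\frac{(-1)^{N(M-1)}}{2\pi i}\\
&\times\oint\frac{e^{s}\,ds}{s^{N(2M-1)}}\prod_{i=1}^N e^{-s|z_i|/2}L_{M-1}^{1-2M}(s|z_i|),
\end{split}
\]
where the contour is a positively oriented circle about the origin.
\end{thm}

\subsection{The asymptotic eigenvalue density}

Let $\mu_N=\frac1N\sum_j\delta_{N\lambda_j}$ be the empirical measure of the rescaled eigenvalues. For $c>0$ define the real numbers
\begin{equation}\label{eq:xpm}
x_\pm^2=\tfrac1{16}\big(\sqrt{4c+1}\pm3\big)^3\big(\sqrt{4c+1}\mp1\big),
\end{equation}
and, for real $x\neq0$, the functions
\[
r(x)=\sqrt{(2-c)^2+3x^2},\qquad \eta(x)=\frac{9(c+1)x^2+(2-c)^3}{r(x)^3}.
\]
Where $\eta\ge1$, put $l=\log\big(\eta+\sqrt{\eta^2-1}\big)$, so that $\cosh l=\eta$.

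\begin{thm}[{\cite[Theorem 3]{mzb}}]\label{thm:aed}
Let $N\to\infty$ and $M=M(N)$, with $N/M\to c\in(0,\infty)$. Almost surely, $\mu_N$ converges weakly to
\[
\mu=\max\Big(1-\frac2c,\,0\Big)\,\delta_0+\tilde\varrho(x)\,dx,
\]
where, for $x\ne0$,
\begin{equation}\label{eq:density}
\tilde\varrho(x)=
\begin{cases}
\dfrac{r(x)}{\sqrt3\,\pi c|x|}\sinh\dfrac{l(x)}{3}, & x_-^2<x^2<x_+^2,\\[2mm]
0,&\text{otherwise}.
\end{cases}
\end{equation}
\end{thm}

Note that $x_-^2\le0$ exactly when $c\le2$. In that case the support is $[-x_+,x_+]$. For $c>2$ it consists of the two intervals $x_-\le|x|\le x_+$ and the atom at the origin. No relation is assumed between the states for different values of $N$.

\subsection{Absolute moments and the trace distance}

\begin{thm}[{\cite[Theorem 4]{mzb}}]\label{thm:moments}
For complex $s$ with $\re s>0$, the moment $m_s=\int|x|^s\,d\mu(x)$ is given by
\begin{equation}\label{eq:moments}
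m_s=
\begin{cases}
\dfrac{\Gamma(1+s)\,(2c)^{s/2}}{\Gamma(1+\frac s2)\Gamma(2+\frac s2)}\;{}_2F_1\big(1-\frac s2,-\frac s2;2+\frac s2;\frac c2\big), & c\le2,\\[4mm]
2c^{s-1}\,{}_2F_1\big(1-\frac s2,-s;2;\frac2c\big), & c>2.
\end{cases}
\end{equation}
\end{thm}

\begin{corollary}[{\cite[Corollary 2]{mzb}}]\label{cor:trace}
In the limit of Theorem \ref{thm:aed}, almost surely,
\[
\tfrac12\|\rho_1-\rho_2\|_1\to
\begin{cases}
\dfrac{(c+1)\sqrt{c(2-c)}+(4c-2)\arcsin\sqrt{c/2}}{2\pi c}, & c\le2,\\[3mm]
1-\dfrac1{2c}, & c>2.
\end{cases}
\]
\end{corollary}

The limit of the operator norm, stated as Corollary 1 in \cite{mzb}, is not reproved here. Besides Theorem \ref{thm:aed} it requires the absence of outlying eigenvalues, for which see the strong convergence argument in \cite{nppz}.

\section{The Exact Density: Proof of Theorem \ref{thm:exact}}\label{sec:exact}

A uniform unit vector is a normalized complex Gaussian vector. Hence the diagonals $\vec x$ of $\rho_1$ and $\vec y$ of $\rho_2$ are independent normalized vectors of i.i.d.\ Gamma variables of shape $M$. Each has the Dirichlet density $\Gamma(MN)\Gamma(M)^{-N}\delta(\sum x_i-1)\prod x_i^{M-1}$ on $\mathbb{R}_+^N$.

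Change variables from $(x_i,y_i)$ to $z_i=x_i-y_i$ and $t_i=\min(x_i,y_i)$. This is a piecewise linear bijection of $\mathbb{R}_+^2$ onto $\mathbb{R}\times\mathbb{R}_+$ with unit Jacobian, and $x_iy_i=t_i(t_i+|z_i|)$. Since $\delta(a)\delta(b)=\delta(a-b)\delta(\frac{a+b}2)$, the two trace constraints become
\[
\delta\Big(\sum z_i\Big)\,\delta\Big(\sum t_i-\gamma\Big),\qquad \gamma=1-\tfrac12\sum|z_i| .
\]
In particular, $S-S=\{\sum z_i=0,\ \gamma\ge0\}$. Integrating over the $t_i$ gives a convolution on the half-line:
\[
\Psi_Z(\vec z)=\Gamma(MN)^2\,\delta\Big(\sum z_i\Big)\,(f_1*\dots*f_N)(\gamma),\qquad
f_i(t)=\frac{[t(t+|z_i|)]^{M-1}}{\Gamma(M)^2}\,I_{t\ge0}.
\]
By the binomial theorem, the Laplace transform of $f_i$ is
\[
\hat f_i(s)=s^{1-2M}\sum_{k=0}^{M-1}\binom{2M-2-k}{M-1}\frac{(s|z_i|)^k}{k!}
=(-1)^{M-1}s^{1-2M}L_{M-1}^{1-2M}(s|z_i|).
\]
The convolution vanishes for $\gamma<0$. Its transform $\prod_i\hat f_i$ is a polynomial in $1/s$ without constant term, so for $\gamma\ge0$ the convolution equals $\frac1{2\pi i}\oint e^{\gamma s}\prod_i\hat f_i(s)\,ds$. This is the stated formula. \qed

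\section{The Asymptotic Eigenvalue Density: Proof of Theorem \ref{thm:aed}}\label{sec:aed}

The proof rests on the polynomial
\begin{equation}\label{eq:cubic}
P_z(g)=2g^2-(zg-c)(1-g^2)=zg^3+(2-c)g^2-zg+c .
\end{equation}

\begin{lemma}\label{lem:root}
If $\im z>0$, at most one number $g$ with $\im g\le0$ satisfies $P_z(g)=0$.
\end{lemma}

\begin{proof}
As $P_z(0)=c$ and $P_z(\pm1)=2$, we may put $u=1/g$ and write the equation as
\[
z=cu+\frac1{u-1}+\frac1{u+1},\qquad \im u\ge0 .
\]
Its imaginary part reads $\im z=\big(c-\sum_\pm|u\pm1|^{-2}\big)\im u$, so $\sum_\pm|u\pm1|^{-2}<c$. If $v\neq u$ were a second solution with $\im v\ge0$, subtracting the two equations would give $c=\sum_\pm(u\pm1)^{-1}(v\pm1)^{-1}$. By Cauchy--Schwarz, the right side has modulus less than $c$, a contradiction.
\end{proof}

\subsection{Convergence to a root of the cubic}

Let $\xi_1,\dots,\xi_{2M}\in\mathbb{C}^N$ have independent centered complex Gaussian entries of variance $1/M$, and put
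\[
W_1=\sum_{k\le M}\xi_k\xi_k^\dagger,\qquad W_2=\sum_{k>M}\xi_k\xi_k^\dagger,\qquad
W=W_1-W_2=\sum_k\epsilon_k\xi_k\xi_k^\dagger ,
\]
where $\epsilon_k=\pm1$. Multiplying each of the two unit vectors by an independent radius makes it Gaussian, so we may assume that $\rho_j=W_j/\Tr W_j$. For $y=\im z>0$ define
\[
G_N(z)=\frac1M\Tr(z-NZ)^{-1},\qquad R=(z-W)^{-1},\qquad R_k=(z-W+\epsilon_k\xi_k\xi_k^\dagger)^{-1}.
\]
These three resolvents are normal matrices of norm at most $1/y$.

We need only one probabilistic estimate. Let $A$ be a normal matrix independent of $\xi_k$, with $\|A\|$ bounded by a constant. Condition on $A$ and diagonalize it. Then $\xi_k^\dagger A\xi_k-\frac1M\Tr A$ has the law of $\frac1M\sum_{i=1}^N\alpha_i(E_i-1)$, with bounded $\alpha_i$ and independent standard exponential variables $E_i$. In the expansion of its sixth absolute moment, only the $O(N^3)$ terms in which no index occurs exactly once survive. That moment is therefore $O(N^{-3})$, which is still summable in $N$ after a union bound over the $2M$ values of $k$. Take $A=I$ and $A=R_k$. By Markov's inequality and Borel--Cantelli, almost surely,
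\begin{equation}\label{eq:lln}
\|\xi_k\|^2=\frac NM+o(1),\qquad q_k:=\xi_k^\dagger R_k\xi_k=\frac1M\Tr R_k+o(1),
\end{equation}
uniformly in $k$, for every $z$ in a countable dense subset $D$ of the upper half-plane. Fix such an outcome and a point $z\in D$. The rest of the argument is deterministic.

By \eqref{eq:lln}, $\|N\rho_j-W_j\|_1=|N-\Tr W_j|=o(M)$ and $\|\xi_k\xi_k^\dagger\|_1=O(1)$. For Hermitian $A$ and $B$, the resolvent identity gives
\[
\big|\Tr(z-A)^{-1}-\Tr(z-B)^{-1}\big|\le\|A-B\|_1/y^2 .
\]
Hence both $\frac1M\Tr R$ and $q_k$ equal $G_N+o(1)$, uniformly in $k$.

Now put $a_k=\xi_k^\dagger R\xi_k$. The identity $R-R_k=\epsilon_kR\xi_k\xi_k^\dagger R_k$ gives $a_k-q_k=\epsilon_ka_kq_k$, that is,
\[
(1+\epsilon_ka_k)(1-\epsilon_kq_k)=1 .
\]
Since $|a_k|\le\|\xi_k\|^2/y$ is bounded, $1-\epsilon_kq_k$ stays away from zero. Thus $\epsilon_ka_k=(1-\epsilon_kG_N)^{-1}-1+o(1)$, uniformly in $k$. Insert this in $z\Tr R-N=\Tr WR=\sum_k\epsilon_ka_k$ and divide by $M$:
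\[
zG_N-c=\frac1{1-G_N}+\frac1{1+G_N}-2+o(1)=\frac{2G_N^2}{1-G_N^2}+o(1).
\]
As $G_N(z)$ is bounded, this shows that $P_z(G_N(z))\to0$.

By Helly's theorem, every subsequence of $(\mu_N)$ has a further subsequence converging vaguely to a measure $\mu$ of mass at most one. Along it, $G_N(z)$ tends to
\[
G(z)=c\int\frac{d\mu(x)}{z-x}.
\]
So $P_z(G(z))=0$ on $D$, and by continuity whenever $\im z>0$. In other words,
\begin{equation}\label{eq:G}
(zG-c)(1-G^2)=2G^2,\qquad \im G\le0 .
\end{equation}
By Lemma \ref{lem:root} this determines $G$, and hence $\mu$, independently of the subsequence and of the outcome. For $z=iy$ and $y\to\infty$ we have $G\to0$ and $zG\to c\,\mu(\mathbb{R})$, so \eqref{eq:G} forces $\mu(\mathbb{R})=1$. Therefore $\mu_N\to\mu$ weakly, almost surely.

\subsection{The density and the atom}

Define
\[
J(z)=\max\{-\im g:\ P_z(g)=0\}.
\]
The roots of a polynomial depend continuously on its coefficients as long as the leading one does not vanish. So $J$ is continuous on $\mathbb{C}\setminus\{0\}$. By Lemma \ref{lem:root} and \eqref{eq:G}, $J=-\im G$ in the upper half-plane. Stieltjes inversion now shows that, on $\mathbb{R}\setminus\{0\}$, the measure $\mu$ has the continuous density $J(x)/(\pi c)$.

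It remains to solve a real cubic. For real $x\ne0$, the substitution $g=-(2-c+2r\tau)/(3x)$ gives
\[
27x^2P_x(g)=-2r^3\,(4\tau^3-3\tau-\eta).
\]
Here $\eta>-1$, since its numerator exceeds $-|2-c|^3>-r^3$. If $\eta\le1$, write $\eta=\cos\theta$. The roots $\tau=\cos\frac{\theta+2\pi k}3$ are then all real, and $J(x)=0$. If $\eta=\cosh l>1$, the roots are $\tau=\cosh\frac{l+2\pi ik}3$, with imaginary parts $0$ and $\pm\frac{\sqrt3}2\sinh\frac l3$, and so
\[
J(x)=\frac{r}{\sqrt3\,|x|}\sinh\frac l3 .
\]
The numbers \eqref{eq:xpm} have sum $2c^2+10c-1$ and product $c(c-2)^3$. Expanding, we find
\[
\begin{split}
r^6(\eta^2-1)&=27x^2\big[c(2-c)^3+(2c^2+10c-1)x^2-x^4\big]\\
&=27x^2(x^2-x_-^2)(x_+^2-x^2).
\end{split}
\]
Thus $\eta>1$ exactly when $x_-^2<x^2<x_+^2$, which proves \eqref{eq:density}.

Finally, let $a=\mu(\{0\})$, so that $iy\,G(iy)\to ca$ as $y\downarrow0$. If $a>0$, then $|G(iy)|\to\infty$, and \eqref{eq:G} gives $ca-c=-2$. Hence $a=0$ or $a=1-2/c$, which settles the case $c\le2$. For $c>2$, the bound $\operatorname{rank}Z\le2M$ gives $a\ge\limsup\mu_N(\{0\})\ge1-2/c>0$, so $a=1-2/c$. \qed

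\section{Moments and the Trace Distance}\label{sec:moments}

\subsection{Proof of Theorem \ref{thm:moments}}

For $y>0$ let
\[
p(y)=\int\frac{x^2}{x^2+y^2}\,d\mu(x).
\]
This function decreases continuously and strictly from $p_0=1-\mu(\{0\})=\min(1,2/c)$ to $0$. Since $\mu$ is symmetric, $iy\,G(iy)=c(1-p)$. Substituting in \eqref{eq:G} gives $cp\,y^2=c^2(1-p)^2(2-cp)$, so the inverse function of $p$ is
\[
y(p)=(1-p)\sqrt{\frac{c(2-cp)}{p}},\qquad 0<p<p_0 .
\]
For $0<s<2$, the Beta integral gives
\[
\int_0^\infty\frac{x^2}{x^2+y^2}\,sy^{s-1}dy=\Gamma(1+\tfrac s2)\Gamma(1-\tfrac s2)\,|x|^s .
\]
Integrate this against $\mu$, and then integrate over the region under the graph of $p$ in the other order:
\begin{equation}\label{eq:mellin}
\Gamma(1+\tfrac s2)\Gamma(1-\tfrac s2)\,m_s=\int_0^\infty p(y)\,sy^{s-1}dy=\int_0^{p_0}y(p)^s\,dp .
\end{equation}
With $p=p_0t$, the last integral becomes
\begin{align*}
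(2c)^{s/2}&\int_0^1t^{-s/2}(1-t)^{s}\big(1-\tfrac c2t\big)^{s/2}dt &&(c\le2),\\
2c^{s-1}&\int_0^1t^{-s/2}(1-t)^{s/2}\big(1-\tfrac2ct\big)^{s}dt &&(c>2).
\end{align*}
Both are instances of Euler's integral
\[
\int_0^1t^{a-1}(1-t)^{d-a-1}(1-wt)^{-b}dt=\frac{\Gamma(a)\Gamma(d-a)}{\Gamma(d)}\,{}_2F_1(a,b;d;w),
\]
which holds for $d>a>0$ and $0\le w<1$, and also for $w=1$ if $d>a+b$. Taking $a=1-\frac s2$ and $(b,d)=(-\frac s2,2+\frac s2)$ or $(-s,2)$, respectively, proves \eqref{eq:moments} for $0<s<2$.

Both sides of \eqref{eq:moments} are analytic in $\re s>0$. For the left side this holds because $\mu$ has compact support. For the right side it holds because the hypergeometric series converges locally uniformly in $s$, even at $c=2$, where $\re(d-a-b)=1+\frac32\re s>0$. The identity theorem completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:trace}}

The norm of an $N\times M$ matrix of independent standard real Gaussians exceeds $\sqrt N+\sqrt M+t$ with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{ds}. Apply this with $t=\sqrt M$ to the real and imaginary parts of the matrices with columns $\xi_k$. By Borel--Cantelli and \eqref{eq:lln}, $\|NZ\|$ is almost surely bounded in $N$. Theorem \ref{thm:aed} then gives $\|Z\|_1=\int|x|\,d\mu_N\to m_1$.

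In \eqref{eq:mellin} take $s=1$ and substitute $cp=2\sin^2\theta$. With $\sin^2\theta_0=\min(c/2,1)$,
\[
\frac{m_1}2=\frac4\pi\int_0^{\theta_0}\Big(1-\frac2c\sin^2\theta\Big)\cos^2\theta\,d\theta
=\frac{(4c-2)\theta_0+(2c+\cos2\theta_0)\sin2\theta_0}{2\pi c}.
\]
For $c\le2$ we have $\cos2\theta_0=1-c$ and $\sin2\theta_0=\sqrt{c(2-c)}$, while for $c>2$ we have $\theta_0=\pi/2$. These give the two stated values. \qed

\section{Conclusions}

The limiting spectrum of $\rho_1-\rho_2$ can be read off from the single equation \eqref{eq:G}, which follows directly from the Gaussian representation of the states. On the real axis, its nonreal roots give the density and the support. On the imaginary axis it gives the total mass, the atom and the absolute moments. The change of behavior at $c=2$ needs no separate analysis of the cubic: it appears only in the sign of $x_-^2$ and in the endpoint $p_0=\min(1,2/c)$.

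\end{document}
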